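# A Tight Tradeoff for Hop Diameter, and the Hardness of Reachability Diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reachability diameter of a directed graph is its largest finite distance, and it measures the quality of a shortcut set. The corresponding measure for exact hopsets is the hop diameter: the number of edges needed to realize every finite distance in a weighted graph. The two agree on unweighted graphs.

We determine the whole time/approximation tradeoff for the hop diameter of weighted DAGs. For every $k\le m^{1/3}$, a $k$-approximation can be computed in time $m^{2+\varepsilon}/k^3$. This is optimal unless satisfiability of unbounded-width CNF formulas can be solved exponentially faster than by exhaustive search. In particular, $m^{1/3}$ is the threshold for almost-linear time.

For the reachability diameter of sparse unweighted DAGs, the same hypothesis rules out an $n^{1/6-\varepsilon}$-approximation in almost-linear time. The previous bound was $n^{2/15-\varepsilon}$, under a hypothesis that has been refuted. We also reduce unweighted reachability diameter in general digraphs to DAGs, answering a question of Bals, Blikstad, Dadush, Nazari and Schmidt.

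## 1 Introduction

Shortcut sets and hopsets add edges to a graph so that paths with few edges suffice. Bals et al. [BBD+26] asked how quickly one can check that this goal has been met. They studied the reachability diameter and posed its best time/approximation tradeoff as their main open problem. We study this question for both shortcut sets and exact hopsets.

**Definition.** Let $G$ be a directed graph. Its *reachability diameter* $\operatorname{ReachDiam}(G)$ is its largest finite distance. Its *hop diameter* $\operatorname{HopDiam}(G)$ is the least $h$ such that, whenever $u$ reaches $v$, some shortest $u$–$v$ path has at most $h$ edges.

The hop diameter is also called the shortest-path diameter [LP15]. The hopbound of an exact hopset $H$ is $\operatorname{HopDiam}(G\cup H)$. On weighted graphs this differs from the weighted reachability diameter of [BBD+26], which measures length.

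**Previous Work.** For unweighted graphs, [BBD+26] gives an $n^{1/2+o(1)}$-approximation in near-linear time, and lower bounds for factors below 2. Tierno and Yang [TY26] improved the factor to $n^{1/3+o(1)}$. They also excluded $n^{2/15-\varepsilon}$ under the Hyperclique Hypothesis, which Fischer has shown to be false [Fis26]. For weighted hop diameter, random sampling gives a $k$-approximation in time $\tilde O(mn/k)$. We know of no better published bound.

**Difficulty of Tight Lower Bounds.** A large gap requires long shortest paths in one case and none at all in the other. This is the triangle-inequality barrier discussed in [BBD+26]. Tierno and Yang overcome it by encoding candidate solutions, through Chinese remaindering, as straight trajectories protected by a quadratic cost. The convexity argument goes back to lower bounds for shortcut sets and preservers [Hes03, CE06, HP18, BH23]. We use these ideas too.

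For a tight bound, however, we cannot afford one outgoing edge per direction. We build a low-degree network that charges exactly the quadratic cost while handling one digit of the direction at a time. Since the cost keeps the direction fixed, a path can reread these digits and run a computation on them.

**Difficulty of Applying Known Algorithms.** The multiplicative approximations above rely on the reachability partition of [Fin18, JLS19]. They can stop once a sampled vertex lies on some route between the ends of a path, because the triangle inequality then reveals a large distance. With weights, such a route says nothing about the number of hops. Our main algorithmic contribution is a covering lemma for paths that have many near-shortest alternatives.

## 2 Our Results

Throughout, $m$ counts vertices plus edges, and weights are polynomially bounded nonnegative integers. A $k$-approximation of $h$ is a number in $[h/k,h]$. The hypothesis CNF-SETH is stated in Section 3.1.

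| Weighted? | Approx. | Time | Bound | Ref. |
|---|---|---|---|---|
| yes | $m^\kappa$, $\kappa\le1/3$ | $m^{2-3\kappa+\varepsilon}$ | upper | Thm. 1 |
| yes | $m^\kappa$, $\kappa<1/3$ | $m^{2-3\kappa-\varepsilon}$ | lower | Thm. 2 |
| no | $m^\kappa$, $\kappa<1/6$ | $m^{3/2-3\kappa-\varepsilon}$ | lower | Thm. 3 |
| no | $m^{o(1)}$ | $m^{2-\varepsilon}$ | lower | Thm. 3 |

*Table 1: Bounds for the hop diameter of DAGs. The unweighted rows are bounds for ReachDiam.*

### 2.1 Weighted Graphs

**Theorem 1.** For every $\varepsilon>0$ there is an algorithm that, given a weighted DAG and $k\ge1$, computes a $k$-approximation of $\operatorname{HopDiam}$ with high probability in time $O(m^{1+\varepsilon}+m^{2+\varepsilon}/k^3)$.

The exponent is optimal at every point of the tradeoff.

**Theorem 2.** Let $0<\kappa<1/3$ and $\varepsilon>0$. Unless CNF-SETH fails, there is no $m^\kappa$-approximation for $\operatorname{HopDiam}$ on weighted DAGs in time $O(m^{2-3\kappa-\varepsilon})$.

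### 2.2 Unweighted Graphs

Storing the length of a path in its vertices removes the weights, at some cost in the exponent.

**Theorem 3.** Let $D\ge3$ be an integer, let $\kappa,\varepsilon>0$, and suppose that
$$T=(D-1)(2/D-\kappa)>1.$$
Unless CNF-SETH fails, there is no $m^\kappa$-approximation for $\operatorname{ReachDiam}$ in time $O(m^{T-\varepsilon})$, even on unweighted DAGs with $m=O(n)$.

Taking $D=4$ excludes an $n^{1/6-\varepsilon}$-approximation in almost-linear time. For small $\kappa$, taking $D=\lceil\sqrt{2/\kappa}\rceil$ gives $T\ge2-2\sqrt{2\kappa}$.

Our last result answers Open Problem 2 of [BBD+26] for unweighted graphs, up to a constant factor in the approximation. It builds on the DAG projections of Haeupler, Jiang and Saranurak [HJS26].

**Theorem 4.** Given an unweighted digraph $G$ with at least one edge, one can construct in time $m^{1+o(1)}$ an unweighted DAG $G'$ and an integer $\lambda$ such that, with high probability,
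$$\lambda\operatorname{ReachDiam}(G)\le\operatorname{ReachDiam}(G')\le O(\lambda)\operatorname{ReachDiam}(G).$$

### 2.3 Open Problems and Technical Challenges

We do not determine the exponent for unweighted graphs.

**Open Problem 1.** Does unweighted $\operatorname{ReachDiam}$ have an $n^{1/6+o(1)}$-approximation in almost-linear time?

Our covering lemma needs any two paths to visit their common vertices in the same order, so it uses acyclicity. Theorem 4 does not help here, since hop counts depend on exact distances.

**Open Problem 2.** Does Theorem 1 hold for weighted digraphs with cycles?

## 3 Preliminaries

A *potential* is a function $g$ on the vertices for which all *reduced weights* $w(x,y)+g(x)-g(y)$ are nonnegative. Passing to reduced weights preserves shortest paths. If $u$ reaches $v$, their *$\delta$-bridges* are
$$\operatorname{Br}_\delta(u,v)=\{y: d(u,y)+d(y,v)\le d(u,v)+\delta\}.$$
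This set does not depend on the potential. For a shortest path $P$ from $u$ to $v$ we also write $\operatorname{Br}_\delta(P)$. Passing to a subpath can only shrink it.

We use two algorithms of Cohen [Coh97]. Both run in near-linear time and succeed with high probability.

- Given a radius $r$, estimate $|\{y:d(y,x)\le r\}|$ within a factor 2, for every $x$.
- Given a set of vertices in uniformly random order, let $h_i(x)$ be the distance from $x$ to the nearest of the first $i$. Compute, for every $x$, the step function $i\mapsto h_i(x)$, which takes $O(\log m)$ values.

### 3.1 Hypothesis for Conditional Lower Bounds

**Hypothesis (CNF-SETH [CDL+16]).** For no $\varepsilon>0$ is there a randomized algorithm that decides CNF formulas with $\nu$ variables and $\mu$ clauses of arbitrary width in time $2^{(1-\varepsilon)\nu}\mu^{O(1)}$.

The recent refutations of ETH and SETH concern bounded width and leave this hypothesis open [MIT26].

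Our reductions need even less. They start from satisfiability of branching programs, as in [AHVW16]. A *branching program* is a DAG whose inner nodes each query a variable to choose a successor, and whose sinks accept or reject. A CNF formula has one with $O(\nu\mu)$ nodes.

## 4 Weighted Graphs

We prove the lower bound in Section 4.1 and give the matching algorithm in Section 4.2.

### 4.1 Lower Bound

We begin with the network that computes a square digit by digit. Edge costs may be negative for now.

**Lemma 5.** Let $B\ge8$ and $J\ge1$. There is a layered graph with $2J$ steps, out-degree at most $B$ and integer costs, in which a vertex of a layer consists of a *position* in $\mathbb Z$ and one of $24^J$ memory states. Paths start with empty memory. A path through all layers, from position $x$ to $x+\Delta$, satisfies the following.

1. Its position never decreases, and $\Delta$ is even.
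2. For each $x$ and each integer $z\in[0,B^J)$ there is an *honest* path with $\Delta=2z$ and cost $\Delta^2/2$, whose first $J$ steps choose the base-$B$ digits of $z$. Every other path costs at least $\Delta^2/2+1$.
3. The absolute values of its edge costs sum to at most $7\Delta^2$.

*Proof.* The path first chooses digits $a_{J-1},\dots,a_0$ and then digits $b_0,\dots,b_{J-1}$, subject to $b_j\equiv a_j\pmod 8$. Put
$$u_j=a_jB^j,\qquad u'_j=b_jB^j,\qquad r_j=x\bmod B^j,\qquad w_j=\sum_{i<j}(u_i+u'_i)<2B^j.$$
Choosing $a_j$ advances the position by $u_j$ and costs $u_j^2-2u_jr_j$. Choosing $b_j$ advances it by $u'_j$ and costs $u_j'^2+2u'_j(r_j+w_j)$.

These costs need little memory. When $a_j$ is chosen, $r_j$ is the current position modulo $B^j$. Let $A_j$ be the position just after this step, minus $r_j$. It is a multiple of $B^j$, and we remember $A_j/B^j\bmod3$ and $a_j\bmod8$. When $b_j$ is chosen, the position is $A_j+r_j+w_j$. Since $0\le r_j+w_j<3B^j$, position and memory determine $r_j+w_j$.

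Let $s_j=u_j+u'_j$ and $e_j=u'_j-u_j$. The two steps for digit $j$ together cost
$$s_j^2/2+s_jw_j+e_j^2/2+e_j(2r_j+w_j).$$
Summed over $j$, the first two terms give $\Delta^2/2$. If $e_j\ne0$, then $|e_j|\ge8B^j$ while $0\le 2r_j+w_j<4B^j$, so the last two terms add at least 1. The honest paths are those with all $e_j=0$. This proves (2).

Item (1) holds because $a_j+b_j$ is even. For (3), the two costs are at most $u_j^2$ and $7u_j'^2$ in absolute value. ∎

**Encoding Assignments.** Fix a branching program with $\nu$ variables and $S$ nodes. The construction has parameters $d$, $k$ and $q=B^J$, where $d$ and $J$ are constants and $k,B=2^{\Theta(\nu)}$. Here we need only $d=1$; Section 5.1 uses general $d$.

An integer in $[0,M)$ stores bits as follows. Take the longest initial list of primes whose product is at most $M$. For each prime $p$ in it, read the $\lfloor\log_2p\rfloor$ lowest bits of the residue modulo $p$. By the Chinese remainder theorem every bit pattern occurs. The primes are $O(\log M)$, and the number of bits is $(1-o(1))\log_2M$. The same rule also decodes integers outside $[0,M)$.

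We store an assignment in the coordinates of a starting point $x_0\in[0,kSq)^d$ and in the $dJ$ digits of a direction $z\in[0,q)^d$.

**The Graph.** Positions lie in $[0,X)^d$, where $X=3kSq$. A *round* applies Lemma 5 to each coordinate in turn. There is a *checkpoint* $(b,x)$ for each $b\in\{0,\dots,k\}$ and each position $x$. Checkpoints are joined by two kinds of paths, called *links*.

- A *slow link* leads from time $b$ to $b+1$ through $S$ rounds. It remembers a node of the program, initially the start node, and advances the program once per round until it reaches a sink. It enters the next checkpoint only if the program accepts.
- A *fast link* leads from time $b$ to $b+\tau$, for a power of two $\tau$. It is a single round with $\lceil\log_BX\rceil=O(1)$ digits, in which each edge cost is divided by $S\tau$ and rounded up. It then pays one more unit.

Suppose a slow link must read a variable stored modulo $p$. It remembers the digits $a_j$ of the current round modulo $p$. These are its view of the digits of $z$. If the round is the $i$-th of the link and ends at position $x$, it computes $x_0=x-2(bS+i)z$ modulo $p$. It can now read the variable.

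An inner vertex records only $b$, the kind and span of the link, the step, the position and the memory. The memory has $S\cdot\operatorname{poly}(\nu)$ states.

The *slack* of a path from $(b,x)$ to $(b',x')$ is its cost minus $\|x'-x\|^2/(2S(b'-b))$. By Cauchy–Schwarz, the slack of a concatenation is at least the sum of the slacks.

**Lemma 6.** There is $\gamma=O(\log k)$ such that the following hold.

1. Slow links have slack at least 0, and fast links have slack at least 1.
2. If the program is unsatisfiable, slow links have slack at least 1.
3. If it is satisfiable, some path from time 0 to time $k$ has slack 0.
4. Any two checkpoints joined by a path are joined by $O(\log k)$ fast links forming a path of slack at most $\gamma$.

*Proof.* Item (1) follows from Lemma 5.

Consider a slow link whose rounds have displacements $\Delta_1,\dots,\Delta_S$ with mean $\bar\Delta$. Its slack is at least the number of dishonest rounds plus $\frac12\sum_i\|\Delta_i-\bar\Delta\|^2$. Displacements are even. So slack below 1 forces all rounds to be honest with the same $z$. Then they all compute the same $x_0$, and the program has accepted one fixed assignment. This proves (2).

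For (3), encode a satisfying assignment as $(x_0,z)$ and move honestly from $x_0$ in direction $z$.

For (4), let the checkpoints differ by time $\tau$ and displacement $\Delta$. Write $\tau=\sum\tau_i$ with distinct powers of two. At each intermediate time, take the point on the straight line and round its displacement down to an even vector. Link $i$ then has displacement $\Delta_i=(\tau_i/\tau)\Delta+e_i\ge0$, where $\|e_i\|_\infty\le2$ and $\sum e_i=0$. Hence
$$\sum_i\|\Delta_i\|^2/\tau_i=\|\Delta\|^2/\tau+\sum_i\|e_i\|^2/\tau_i.$$
Using honest rounds, each link contributes $O(1)$ slack. ∎

*Proof of Theorem 2.* Take $d=1$. Make all costs nonnegative by adding a large multiple of the difference of topological indices. This preserves shortest paths.

If the program is unsatisfiable, a path with more than $\gamma$ full links is not shortest, by Lemma 6. So $\operatorname{HopDiam}=O(S\log k)$. If it is satisfiable, every shortest path between the ends of the path in Lemma 6(3) has slack 0. It uses no fast link, so $\operatorname{HopDiam}\ge k$.

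Put $T=2-3\kappa>1$ and $N=2^{\nu/T}$. Choose a small constant $\zeta>0$ and a much smaller constant $\xi>0$. We may assume $S\le N^\xi$, since otherwise exhaustive search takes time $S^{O(1)}$. Let $k=\lceil N^{\kappa+\zeta}\rceil$ and $B=\lceil N^\xi\rceil$. Let $q$ be the least power of $B$ above $N^{1-2\kappa}$.

Since $kq^2\ge2^\nu N^\zeta$, the encoding has room for $\nu$ bits. The size and construction time are at most
$$k^2qB\cdot S^{O(1)}\operatorname{poly}(\nu)=N^{1+2\zeta+O(\xi)}.$$
The gap is at least $N^{\kappa+\zeta-2\xi}$, which exceeds $m^\kappa$ because $2\kappa<1$. So the assumed algorithm decides satisfiability in time $N^{\max(1,T-\varepsilon)+O(\zeta)}$. For small $\zeta$ this contradicts CNF-SETH. ∎

### 4.2 Region-Based Algorithm

We will construct vertex sets of size at most $m/k^2$ and almost-linear total size. Apart from pieces that are easy to find, a shortest path will break into about $k$ pieces, each inside one set. Searching each set from a $1/k$ fraction of its vertices then takes time about $m^2/k^3$.

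#### 4.2.1 Setup

Scale and randomly perturb the weights so that ties are broken first by the number of edges and then at random. Replace the incoming and outgoing edges of each vertex by binary trees of zero-weight edges. By the isolation lemma [MVV87], polynomial weights suffice to make all shortest paths unique with high probability.

The result is a bounded-degree DAG $G$ with $n=O(m)$ vertices. Let $H$ be the largest number of vertices on one of its shortest paths. Such a path contains at most two more original edges than the original hop diameter. So $H$ is within a factor $O(\log m)$ of that hop diameter, and it suffices to approximate $H$.

Fix a large integer $c$ and put
$$\eta=1/c,\qquad \alpha=\tfrac12+\eta,\qquad L=c^3+4c+2.$$
Let $K$ be a power of two with $K^L=\Theta(n^\eta)$. We assume $n$ is large, so any fixed positive power of $K$ exceeds all polylogarithmic factors. Constants in exponents written $O(\cdot)$ do not depend on $c$.

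A shortest path of a subgraph need not be shortest in $G$, so our sets carry certificates.

**Definition (Region).** A *region* consists of a vertex set $U$, a potential on $G[U]$, and a test on triples $(u,v,\lambda)$. If the test accepts, then every $u$–$v$ path in $G$ of length at most $\lambda$ lies in $U$. The region *holds* a shortest path $P$ of $G$ if the test accepts the endpoints and length of every subpath of $P$.

The whole graph is a region whose test always accepts. A *subregion* uses its parent's test together with further inequalities. By the triangle inequality, each inequality below passes from a path to its subpaths, so we check only the endpoints. Inside a region, distances and bridges refer to $G[U]$.

A *piece* is a subpath $P_i$ together with a subregion $U_i$ holding it. Sums of the form $\sum_i|U_i|^\alpha$ range over pieces.

#### 4.2.2 Paths with Few Bridges

For these paths we adapt the pivot labels of [Fin18, JLS19], with distance thresholds in the style of [CFR20].

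**Lemma 7.** Given a region of size $V\ge K$ and a number $\ell>0$, one can compute in time $\tilde O(KV)$ subregions with the same potential, each of size at most $V/\sqrt K$ and of total size $O(V\log n)$, with the following property.

Let $P$ be a held path with reduced length at most $\ell$ and $|\operatorname{Br}_{K^3\ell}(P)|\le V/K$. Then $P$ has at most $K^2$ disjoint pieces with $\sum_i|U_i|^\alpha\le V^\alpha$, and each vertex of $P$ lies on a piece with probability $1-o(1)$.

*Proof.* All lengths in this proof, including $\lambda$, are reduced.

*Construction.* Make each vertex a pivot independently with probability $K/V$. Choose $\theta\in[K^2\ell,2K^2\ell]$ and $r\in[K\ell,2K\ell]$ uniformly. The *label* of $x$ records, for every pivot $p$, whether $d(p,x)\le\theta$ and whether $d(x,p)\le\theta$. Vertices with the same label form a *class*.

Work inside the graph induced by each class. Estimate, for every $x$, the number $b(x)$ of vertices within distance $2K\ell$ to $x$. For each power of two $s\le V/(4\sqrt K)$, take as *centers* the vertices with estimate at most $2s$. Order them randomly and compute the functions $h_i$ of Section 3. The subregions are
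$$\{x:h_i(x)\le r<h_{i-1}(x)\}.$$
Each has size at most $4s$, and for fixed $s$ they are disjoint.

The test contains the following inequalities.

- For the label entry $d(p,\cdot)\le\theta$, require $d(p,u)+\lambda\le\theta$. For its negation, require $d(p,v)-\lambda>\theta$.
- For the entry $d(\cdot,p)\le\theta$, require $\lambda+d(v,p)\le\theta$. For its negation, require $d(u,p)-\lambda>\theta$.
- Require $\lambda+h_i(v)\le r$ and $h_{i-1}(u)-\lambda>r$.

The first two items keep every path of length at most $\lambda$ in the class. The third then keeps it in the subregion.

*Splitting by classes.* Call $x\in P$ *safe* if none of its distances to or from a pivot is within $\ell$ of $\theta$. This fails with probability $O(1/K)$. Along the safe vertices, each label entry changes at most once. For each label, take the subpath from its first to its last safe vertex. This subpath passes the label tests. With high probability there are at most $4K+1$ such subpaths, and they lie in different classes.

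Call a vertex $y$ *special* if some witness $x\in P$ has $d(y,x)\le2K\ell$ and agrees with $y$ on all pivots other than $y$. This is independent of whether $y$ is a pivot.

Let $y\ne y'$ be special pivots whose witnesses $x,x'$ occur in this order. Then $d(y,x')\le\theta$. As $x'$ and $y'$ agree on $y$, we get $d(y,y')\le\theta$. As $y$ and $x$ agree on $y'$, we get $d(x,y')\le\theta$. Hence $y'\in\operatorname{Br}_{K^3\ell}(P)$.

So all special pivots but one are bridges, and their expected number is at most 2. The expected number of special vertices is therefore at most $2V/K$. With probability $1-o(1)$ there are at most $(V\log n)/K$.

*Splitting inside a class.* For one of our subpaths, let $s$ be the number of special vertices in its class, rounded up to a power of two. Every vertex $x$ of the subpath has $b(x)\le s$, so it is a center and lies in a subregion for this $s$.

Now call $x$ safe if no value $h_i(x)$ is within $\ell$ of $r$. This fails with probability $O((\log n)/K)$. Each subregion holds the subpath from its first to its last safe vertex. These are the pieces. They are disjoint, since the subregions are.

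For a center $p$, let $F(p)$ be the last vertex of the subpath within distance $r$ to $p$. If a safe vertex lies in the subregion of $p$, then $F(p)$ comes strictly after $F(p')$ for every earlier center $p'$ for which it is defined. A random order has $O(\log n)$ such records with high probability.

Thus there are $O(K\log n)$ pieces. By concavity,
$$\sum_i|U_i|^\alpha\le O(\log n)\,K^{1-\alpha}\Big(\frac{V\log n}{K}\Big)^\alpha\le V^\alpha.$$
If one of the counting bounds fails, we take no pieces. ∎

#### 4.2.3 Paths with Many Bridges

Consider a region and a number $\delta_0>0$. Let $V$ be the size of the region rounded up to a power of two, and assume $V\ge K^L$. For $0\le i\le L$ put
$$V_i=V/K^i,\qquad \delta_i=\delta_0/(\log n)^{2i},\qquad N_i=K^{c+\alpha i}.$$
A shortest path $Q$ is *$i$-light* if $|\operatorname{Br}_{\delta_i}(Q)|\le V_i$.

**Lemma 8 (Covering Lemma).** In time $VK^{O(L)}$ one can compute subregions of total size at most $K^{c+1}V$ such that, with high probability, every held path $P$ satisfies the following.

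1. It has $K^{O(L)}$ pieces with $\sum_i|U_i|^\alpha\le K^{2c+2}V^\alpha$. Each has reduced length at most $\delta_0$ in its subregion.
2. For every $i\le L$, the vertices outside these pieces are contained in at most $N_i$ disjoint $i$-light subpaths of $P$.

We greedily collect long near-shortest routes that are not yet covered. If their bridge sets overlap heavily, two routes must meet repeatedly, as in the counting argument for distance preservers [CE06]. Unlike unique shortest paths, our routes can separate between meetings. We show that this reproduces the same heavy overlap in a smaller set, which cannot continue forever.

*Proof.* Sample $O(K^L\log n)$ pivots. With high probability they hit every set $\operatorname{Br}_{\delta_i}(u,v)$ of size above $V_i$. Compute all distances to and from pivots.

We build a separate family for each $l$ with $c<l\le L$. Fix $l$ and put
$$j=l-c,\qquad \delta=\delta_l,\qquad t_i=\lfloor K^{\alpha(l-i)}/(8L)\rfloor\quad(0\le i\le j).$$
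For $i<j$ we have $2\eta(l-i-1)\ge2$, so
$$t_{i+1}^2=\Omega(K\cdot K^{l-i}).\tag{1}$$

**Step 1: The family.** A *leaf* is a pair of pivots $(z,z')$ with $|\operatorname{Br}_{3\delta}(z,z')|>V_l$. Fix $V_l$ of these bridges, other than $z'$, as its *body*. A pivot pair $(p,q)$ with $d(p,q)<\infty$ *covers* the leaf if
$$d(p,z)+d(z,z')+d(z',q)\le d(p,q)+\delta_j/4.$$

For a pivot $o$, let $d_o(x,y)=d(o,x)+d(x,y)-d(o,y)$ be the reduced distance among the vertices reachable from $o$. We define *$o$-chains*, which are sequences of leaves.

- A leaf $(z,z')$ with $d_o(z,z')\le3\delta$ is a chain with ends $(z,z')$.
- Chains with ends $(p,q')$ and $(p',q)$ may be *joined* into a chain with ends $(p,q)$ if $d_o(q',p')\le3\delta$ and $d_o(p,q)\le3\delta$.

A *block* of level $i\le j$ is a chain $A$ with ends $(p,q)$ such that:

- it is built from blocks of level $i+1$, or from leaves if $i=j$, by a tree of joins of depth at most $\lceil\log_2n\rceil$;
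- it has at least $t_i$ leaves;
- its *hull* $\operatorname{Br}_{\delta_j/2}(p,q)$ has at most $V_i$ vertices.

A *reference* is a block of level 0, for any $o$.

While there is a reference none of whose leaves is covered by a stored pair, select one and store the ends of all its level-$j$ blocks. Such a reference can be found by dynamic programming. For every $o$, level, join depth and pair of ends, keep a chain with the most leaves. This takes time polynomial in the number of pivots.

Each stored pair $(p,q)$ gives a subregion. Its vertex set is the hull, its potential is $d(p,\cdot)$, and its test is
$$d(p,u)+\lambda+d(v,q)\le d(p,q)+\delta_j/2.$$
A path passing this test lies in the hull and has reduced length at most $\delta_j/2\le\delta_0$.

**Step 2: Two references.** In a chain, every vertex of an earlier body strictly precedes every vertex of a later body in the DAG. In particular, the bodies are disjoint.

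Moreover, the reduced distance from any leaf end to any later leaf end is $O(\delta\log n)$. To see this, walk up and down the tree of joins, using the bound $3\delta$ at most twice per join. The same bound holds between body vertices of different leaves, and between a body vertex and a leaf end, in chain order. Call this bound $E$. Since $\delta\le\delta_j/\log^2n$, we have $6E+4\delta\le\delta_j/4$.

Every leaf is therefore covered by the ends of its own level-$j$ block. So the greedy procedure ends after $K^{O(L)}$ iterations.

*Claim A.* Let $A$ be a block with ends $(p,q)$. Suppose $y,y'$ lie in the bodies of two different leaves of $A$, and also in the bodies of two different leaves of another reference. Then every leaf $(z,z')$ of that reference strictly between these two is covered by $(p,q)$, and its body lies in the hull of $A$.

Indeed, by acyclicity $y$ and $y'$ occur in the same order in both chains, say $y$ first. Reduced distances are nonnegative, so the two chains give
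$$d(p,y)+d(y,y')+d(y',q)\le d(p,q)+3E,$$
$$d(y,z)+d(z,z')+d(z',y')\le d(y,y')+3E.$$
Combining these proves the claim.

**Step 3: Total size.** For $i<j$, an *$i$-run* consists of $t_{i+1}$ consecutive leaves in one level-$(i+1)$ block of a selected reference. Runs are *separate* if they share no leaf. Put $R_i=\lceil4K^{l-i}/t_{i+1}\rceil$. By (1), $R_i=o(t_{i+1})$.

*Claim B.* No set of at most $V_i$ vertices contains the bodies of $R_i$ separate $i$-runs.

Suppose otherwise, and take the largest such $i$. Write $R=R_i$ and $t=t_{i+1}$. Each run occupies $tV_l$ vertices, and $RtV_l\ge4V_i$. By Cauchy–Schwarz, the intersection sizes of ordered pairs of different runs sum to at least $3RtV_l$.

For each pair of runs, take a maximal matching between their leaves, matching only leaves whose bodies intersect. If it has size $s$, the runs share at most $2sV_l$ vertices. Hence $\sum s\ge3Rt/4$, over unordered pairs. Pairs with $s\le4\cdot16^L$ contribute $O(R^2)=o(Rt)$. The other pairs, which we call *large*, contribute at least $Rt/2$.

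Consider a large pair. Its runs belong to different references, and its matching preserves order. For $i<h\le j$, let $M_h$ count the level-$h$ blocks of both references that contain a matched leaf. Then $M_{i+1}=2$.

We also have $M_j\ge s/2$. Otherwise some level-$j$ block of the earlier selected reference would contain three matched leaves. By Claim A it would cover a leaf of the later reference, contrary to the greedy rule.

So there is a largest $h$ with $M_h<16^{h-j}s/2$, and it satisfies $i<h<j$. For this $h$ we have $M_{h+1}>16M_h$ and $M_{h+1}=\Omega(s)$.

Call the run that contributes at least half of $M_{h+1}$ the *guest*, and the other the *host*. For each level-$h$ block of the host, discard the guest's level-$(h+1)$ blocks containing the partners of its first and last matched leaves. At least $M_{h+1}/2-2M_h=\Omega(s)$ guest blocks with a matched leaf remain. Each lies strictly between two such partners. It therefore lies within the guest run, and by Claim A its bodies lie in the hull of a level-$h$ block of the host.

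Sum over the large pairs and choose the value of $h$ that contributes most. We get $\Omega(Rt)$ triples consisting of a host run, one of its level-$h$ blocks, and a guest block in the hull of that block. A run meets at most $t/t_h+2=O(t/t_h)$ blocks of level $h$. So one hull contains the bodies of $\Omega(t_h)$ different blocks of level $h+1$.

Each of these blocks contains an $h$-run. The hull has at most $V_h$ vertices, and $R_h=o(t_h)$. This contradicts the choice of $i$ and proves Claim B.

Apply Claim B with $i=0$ to the whole region. At least half of the leaves of every level-1 block can be grouped into separate runs. So the selected references have at most $2t_1R_0=O(K^l)$ leaves in total. The stored hulls thus have total size $O(K^lV_j)=O(K^cV)$. Summing over $l$ gives the size bound.

**Step 4: Decomposing a path.** We construct nested collections of disjoint subpaths of $P$, called *nodes*. Level $l$ will have at most $N_l$ nodes, all $l$-light, containing every vertex not yet put on a piece. The only node of level 0 is $P$.

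Split each node of level $l-1$ greedily into maximal $l$-light subpaths $I_1,\dots,I_s$, its *children*. This is possible because a single vertex of a DAG is light. For $a<s$, let $I_a^+$ be $I_a$ extended by one edge. It has more than $V_l$ bridges at tolerance $\delta=\delta_l$. Apart from shared endpoints, these bridge sets are disjoint. They all lie in the parent's bridge set, so $s\le K+1$.

For $l\le c$, make every child a node. This is allowed since $(K+1)^l\le N_l$.

For $l>c$, choose a pivot $z_a\in\operatorname{Br}_\delta(I_a^+)$. We record how such bridges are aligned. Let $\tau$ denote distance along $P$. For a $\delta$-bridge $y$ of a subpath starting at $u$, put $\tau(y)=\tau(u)+d(u,y)$. Let $y,y'$ be $\delta$-bridges of two subpaths, the first ending no later than the second begins. Since $P$ is shortest,
$$\big|d(y,y')-(\tau(y')-\tau(y))\big|\le\delta.\tag{2}$$
This includes vertices of $P$, viewed as one-vertex subpaths.

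For $2\le a\le s-2$, inequality (2) gives $\operatorname{Br}_\delta(I_a^+)\subseteq\operatorname{Br}_{3\delta}(z_{a-1},z_{a+1})$. So $(z_{a-1},z_{a+1})$ is a leaf, which we assign to $I_a$. If a stored pair covers it, then by (2) the path $I_a$ passes that pair's test, with excess at most $\delta_j/4+4\delta$. In this case make $I_a$ a piece. All other children become nodes.

At most $3N_{l-1}\le N_l/2$ children have no leaf. Suppose more than $N_l/2$ have an uncovered leaf. Keep every second one in path order. Then, while some node of a level $i\le j$ contains between 1 and $t_i-1$ kept leaves, delete those leaves. This deletes at most $\sum_{i\le j}N_it_i\le N_l/8$ leaves, so some survive.

Let $o$ be the first pivot of the survivors. By (2), all forward $d_o$-distances between their pivots are at most $3\delta$, so every join is allowed. The survivors in a level-$i$ node number either zero or at least $t_i$. Again by (2), their hull lies in the node's set of $\delta_i$-bridges, so it has at most $V_i$ vertices. The survivors thus form a reference with no covered leaf. This is impossible after the greedy procedure, so level $l$ has at most $N_l$ nodes.

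Finally, level $l$ produces at most $(K+1)N_{l-1}$ pieces, in subregions of size at most $V_{l-c}$. They contribute $O(K^{2c+1}V^\alpha)$ to the sum in item 1. ∎

#### 4.2.4 Combining the Two Cases

The next lemma shrinks reduced lengths by a factor that is far larger than its loss.

**Lemma 9.** Let $\beta=\alpha+\eta$ and $\sigma=K^{c^2}$. Given a region $U$ with $|U|\ge K^L$ and a number $\ell>0$, one can compute in time $|U|K^{O(L)}$ subregions of total size at most $K^{c+2}|U|$ with the following property.

Every held path of reduced length at most $\ell$ has $K^{O(L)}$ pieces, possibly overlapping, each of reduced length at most $\ell/\sigma$, with
$$\sum_i|U_i|^\beta\le K^{2c+3}|U|^\beta.$$
Each vertex of the path lies on a piece with probability $1-o(1)$.

*Proof.* Apply Lemma 8 with $\delta_0=\ell/\sigma$, and use its notation. Separately, apply Lemma 7 recursively with parameter $\ell'=\delta_L/K^3$, until regions have size at most $V_{L-2}$. This recursion has depth at most $2L$. Output all regions from both constructions, including $U$.

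Cut the path into at most $\sigma K^4$ disjoint subpaths of reduced length at most $\ell'$, dropping the edges between them. Follow each through the recursion of Lemma 7. Stop at a region $U'$ when $|U'|\le V_{L-2}$, or when the subpath has more than $|U'|/K$ bridges at tolerance $\delta_L$. Call the resulting disjoint subpaths *atoms*. They satisfy $\sum|U'|^\alpha\le\sigma K^4V^\alpha$.

Our pieces are those of Lemma 8, together with the atoms that contain a vertex missed by them.

Since $(L-2)\eta=c^2+4$, the atoms with $|U'|\le V_{L-2}$ satisfy
$$\sum|U'|^\beta\le\sigma K^4V^\alpha\cdot V_{L-2}^\eta=V^\beta.$$

Now consider a chosen atom with $V_{i+1}<|U'|\le V_i$, where $i<L-2$. It has more than $V_{i+2}$ bridges, also in $U$. So it is not contained in any $(i+2)$-light subpath. But it meets one of the $N_{i+2}$ light subpaths from Lemma 8, and hence contains an endpoint of that subpath. There are at most $2N_{i+2}$ such atoms. They contribute $O(K^{c+2}V^\beta)$.

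The pieces of Lemma 8 contribute at most $K^{2c+2}V^\beta$. Adding the three bounds proves the lemma. ∎

*Proof of Theorem 1.* First let $k\le n^{1/3}$. Call a region *small* if it has at most $n/k^2$ vertices. Small regions are never refined.

> **Algorithm 1.**
> 1. Start with the whole graph and a polynomial upper bound $\ell$ on path lengths. Apply Lemma 9 recursively, dividing $\ell$ by $\sigma$ at each level, until $K^3\ell<1$.
> 2. Apply Lemma 7 recursively with this $\ell$.
> 3. In each small region, make each vertex a source with probability $1/k$. In each other region, choose $O(K\log n)$ random sources.
> 4. From each source $u$ of a region $U$, compute shortest paths in $G[U]$. Keep the path to $v$ if the test accepts $(u,v,d_{G[U]}(u,v))$.
> 5. Return the largest number of vertices on a kept path, or 1 if there is none.

*Running time.* Both recursions have constant depth. The first has depth $O(1+\log n/\log\sigma)$, and each of its levels multiplies the total size by $K^{O(c)}$. Since $\sigma=K^{c^2}$, these factors multiply to $n^{O(\eta)}$. The second recursion loses only polylogarithmic factors.

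So the total size and construction time are $n^{1+O(\eta)}$. A test takes time $\tilde O(K)$. The searches in small regions take expected time
$$\sum_U\frac{|U|}{k}\cdot\tilde O(K|U|)\le n^{2+O(\eta)}/k^3.$$
The other searches take time $n^{1+O(\eta)}$.

*Correctness.* By the definition of a test, every kept path is shortest in $G$. So the output is at most $H$.

Fix a shortest path with $H$ vertices and follow its pieces through the algorithm. A piece is *final* if its region is small, or if it fails the bridge condition of Lemma 7 in step 2. In the latter case the tolerance is below 1. By integrality and uniqueness, the bridges of the piece are its own vertices. It therefore makes up more than a $1/K$ fraction of its region.

At every depth, $\sum|U_i|^\beta\le n^{\beta+O(\eta)}$. So the number of pieces in regions that are not small is at most $k^{2\beta}n^{O(\eta)}$. Each has $n^{O(\eta)}$ children. The number of final pieces is thus bounded by some $\Lambda=kn^{O(\eta)}$, which we take to be at least $k$. With probability $1-o(1)$, the final pieces cover at least $3H/4$ vertices.

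If $H\le4\Lambda$, the answer 1 suffices. Otherwise there are two cases.

- Some final piece with at least $H/(4\Lambda)$ vertices lies in a region that is not small. With high probability a source falls in its first half.
- There is no such piece. Then at least $H/2\ge k$ vertices begin a suffix with at least $H/(4\Lambda)$ vertices of a piece in a small region. With constant probability, one of them is a source in that region.

In both cases the output is $\Omega(H/\Lambda)$. Repeating $O(\log n)$ times, and aborting slow runs, gives high probability.

To obtain factor $k$ exactly, run the algorithm with parameter $\min(k/n^{C\eta},n^{1/3})$ for a suitable constant $C$. If this is below 1, search from every vertex instead. Taking $\eta$ small proves the theorem. ∎

## 5 Unweighted Graphs

### 5.1 Lower Bound

*Proof of Theorem 3.* Use the graph of Section 4.1 with $d=D-2$. Add an integer *counter* to each vertex. An edge now has unit length and changes the counter by its former cost. Put $W=(2d+1)kSq^2$. We make three further changes.

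1. Each fast link ends with $O(\log W)$ steps that can add any amount in $[0,W]$ to the counter, one binary digit at a time.
2. Part of the assignment is stored in an initial counter value $E_0\in[0,kSq^2)$. After round $i$ of a slow link from time $b$, the path recovers it from the counter $E$ as $E-2(bS+i)\|z\|^2$, modulo the relevant prime.
3. We keep only the checkpoints with counter in $[0,W]$, and the vertices on links between them.

Lemma 6 still holds, since the recovered $E_0$ is constant along honest rounds with a common direction. Links have nonnegative cost, so no path between kept checkpoints is lost. By Lemma 5(3), all kept counters are $O(W)$ in absolute value. We can thus generate a superset of the graph and trim it, in time
$$k^{D}q^{D}B\cdot S^{O(D)}\operatorname{poly}(\nu).$$

Suppose the program is unsatisfiable, and take any path. If it has more than $\gamma$ full links, replace the part between its first and last checkpoints by the path of Lemma 6(4). Pad the last link to reach the same counter. Hence $\operatorname{ReachDiam}\le S\cdot\operatorname{poly}(\nu)$.

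Suppose the program is satisfiable. The path of Lemma 6(3) keeps its counter in $[0,W]$ at the checkpoints. Every path between its endpoints has the same cost, and so has slack 0. It uses only slow links, so $\operatorname{ReachDiam}\ge k$.

Choose $N=2^{\nu/T}$ and $\zeta,\xi,k,B$ as in the proof of Theorem 2, again with $S\le N^\xi$. The assumption $T>1$ implies $D\kappa<1$. Let $q$ be the least power of $B$ above $N^{1/D-\kappa}$.

The number of triples $(x_0,z,E_0)$ is at least $k^{D-1}q^{2D-2}\ge2^\nu N^\zeta$, so the assignment fits. The size is at most $N^{1+D\zeta+O(\xi)}$. The gap $N^{\kappa+\zeta-2\xi}$ exceeds $m^\kappa$ because $D\kappa<1$. Adding isolated vertices makes $m=O(n)$. The assumed algorithm then decides satisfiability in time $N^{\max(1,T-\varepsilon)+O(\zeta)}$, a contradiction. ∎

### 5.2 Reducing General Directed Graphs to DAGs

We use the following case of [HJS26, Theorem 1.1], whose construction is a projection in their strict sense.

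**Theorem 10 ([HJS26]).** Given an unweighted digraph, a randomized algorithm computes in time $m^{1+o(1)}$ a DAG whose vertices and edges are copies of vertices and edges of the input. Whenever $u$ reaches $v$, some copy of $u$ reaches some copy of $v$ within $2d(u,v)$ edges.

Other pairs of copies may be very far apart. We bring them together through routes that are too long to shorten any original distance.

*Proof of Theorem 4.* Let $R=\operatorname{ReachDiam}(G)$ and $\lambda=\lceil\log_2m\rceil$. Apply Theorem 10 to the disjoint union of the strongly connected components. Subdivide each resulting edge into $\lambda$ edges.

Give each original vertex $v$ an *entry*, with edges to all copies of $v$, and an *exit*, with edges from all copies of $v$. The vertices belonging to a component $C$ form its *gadget*. For each edge $(u,v)$ between components, add a path of $\lambda$ edges from the exit of $u$ to the entry of $v$.

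For each component $C$ with at least two vertices, two searches from one vertex give an integer $\Delta_C$ with $\operatorname{diam}(C)\le\Delta_C\le2\operatorname{diam}(C)\le2R$. Sort its gadget topologically and cut it into groups of $\lambda\Delta_C$ consecutive vertices, the last possibly smaller. Add the following to the gadget.

- For each group $i$, a hub $h_i$ with edges to all vertices of the group and to the hubs $h_{i+2^j}$, $j\ge0$.
- For each group $i$ but the last, a *delay path* with $\lambda\Delta_C$ edges that ends at $h_{i+1}$. Every vertex of the group has an edge to its start.

The result $G'$ is a DAG of size $m^{1+o(1)}$.

Consider a path inside a gadget from the entry of $u$ to the exit of $v$. It either projects to a walk in $C$ or traverses a delay path. Either way it has at least $\lambda d(u,v)$ edges. The same bound follows across components, so $\operatorname{ReachDiam}(G')\ge\lambda R$.

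Conversely, every reachable pair inside a gadget is at distance $O(\lambda R)$. A path between vertices of one group stays in that group. A later group is reached by one delay path and $O(\log m)$ hub edges. Endpoints on delay paths or hubs add $O(\lambda R)$.

By Theorem 10, every finite distance from an entry to an exit is $O(\lambda R)$. Any path of $G'$ consists of at most one entry-to-exit part and, at each end, parts of at most one gadget and one connecting path. Hence $\operatorname{ReachDiam}(G')=O(\lambda R)$. ∎
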